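# The Oblivious Transfer Capacity of Very Noisy Binary Symmetric Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oblivious transfer (OT) capacity of the binary symmetric channel (BSC), for honest-but-curious parties, has been an open problem since the work of Nascimento–Winter and Ahlswede–Csiszár. We determine it for every crossover probability $p\in[0.48,0.52]$: it equals the Shannon capacity $1-h(p)$. To our knowledge, no exact value was previously known for any nontrivial $p$.

The proof analyses an experiment with two receivers, one for each value of the choice bit. The output statistics of random binning show that one real receiver can imitate both. We then design an experiment in which the correlation between the two receivers is cancelled at a vanishing cost in rate. The result extends to mixtures of such channels, including those with an arbitrary erasure probability.

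**Index terms—** Oblivious transfer, random binning, binary symmetric channel, secure computation.

## 1 Introduction

In one-out-of-two string oblivious transfer, Alice holds two strings and Bob chooses one. Bob must learn that string and nothing about the other, while Alice must not learn his choice. This primitive suffices for general secure computation [10]. It cannot be realized by noiseless discussion alone, but it can be realized over a noisy channel [9]. The OT capacity $C_{\rm OT}$ is the largest achievable string length per channel use [2], [3].

The OT capacity never exceeds the Shannon capacity. Ahlswede and Csiszár [3] proved equality for channels that erase at least half of their inputs. The BSC has no erasures, and the standard protocols pay in rate to create them. Suda and Watanabe [6] single out the BSC as the basic unsolved case, and ask whether the upper bound of Rao and Prabhakaran [4] is tight for it. We prove that
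$$C_{\rm OT}(\mathrm{BSC}(p))=1-h(p),\qquad 0.48\le p\le 0.52 .$$
In particular, the bound of [4] is tight on this interval.

### 1.1 Main features of the proof

Our starting point is the output statistics of random binning (OSRB) framework of Yassaee, Aref and Gohari [1]. It analyses a convenient Protocol A, and shows that an implementable Protocol B, in which bin indices are replaced by uniform randomness, induces nearly the same pmf.

- Our Protocol A has two receivers. The real receiver supplies true bin indices for one and dummy indices for the other. This turns OT into an entropy maximization (Theorem 1).
- A recursive pairing of channel symbols creates erasures while publishing, up to a vanishing fraction, only exactly unbiased noise parities.
- A positive fraction of the symbols necessarily survives this recursion. We spend some of the erasures to cancel the correlation on the survivors exactly.

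### 1.2 Scope of the result

The constant $0.48$ is not optimized, and we do not determine the capacity outside the stated interval. Some restriction is necessary, since $C_{\rm OT}\le h(p)$ [3]. On our interval the earlier bounds were numerically close, about $0.4\%$ apart at $p=0.48$. The contribution is that the gap closes exactly at a fixed noise level. We do not treat malicious parties or computational efficiency.

### 1.3 Related previous works

The lower bound of [3] creates erasures from pairs of symbols. It was improved by recursive erasure emulation [5] and by polarization [6]. The observation that Bob acts as both legitimate party and adversary, and can send dummy messages in the second role, appears in [6].

Two recent preprints concern a lower bound by reverse reconciliation [7], and low-noise and tension bounds [8]. We have not been able to consult their full texts, and we claim no novelty for reverse reconciliation as such.

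Our pairing recursion is modelled on Peres's iteration [12] of von Neumann's extractor [11]. Its merging step is advantage distillation [15]. Hiding a choice in the order of a good and an erased symbol is a classical device in OT protocols [3], [9].

### 1.4 Organization

Section 2 explains the obstacle. Section 3 proves the general achievability theorem, and Section 4 applies it to the BSC. The binning lemmas and a counting lemma are proved in the appendices.

### 1.5 Notations

Logarithms are binary, $h$ is the binary entropy, and $\imath(v|z)=-\log p(v|z)$. We write $\|\cdot\|$ for total variation distance and $p^U$ for a uniform pmf. Binary channel symbols take the values $\pm1$, and the *bias* of such a symbol is its mean. Put $D(t)=2t/(1+t^2)$.

## 2 Motivation

### 2.1 Two receivers in place of one

Imagine receivers Bob$_0$ and Bob$_1$ who observe the same input through independent copies of the channel. Suppose Alice agrees on a key with each, hidden from the other. If the real Bob can play either receiver while imitating the other, these keys give OT.

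The two outputs are correlated through the input, and this correlation reduces the key rate. To reach the Shannon capacity it must be removed.

### 2.2 Where the classical scheme loses

The following elementary fact is used throughout.

**Pairing fact.** If $u,u'$ are independent with bias $t$, then $uu'$ has bias $t^2$. Given $uu'=+1$, the bias of $u$ is $D(t)$. Given $uu'=-1$, it is $0$.

Let $\rho=1-2p$ and $c(t)=1-h(\frac{1-t}2)$. A pair of symbols with noise product $-1$ acts as an erasure. In our language, the scheme of [3] publishes the input product of each pair and arranges that a pair is erased for exactly one receiver. Its rate is $\frac{1-\rho^2}{4}c(D(\rho))$, which falls short of $c(\rho)$ by
$$\tfrac12c(\rho^2)+\tfrac12\rho^2c(D(\rho))>0 .$$
Both terms arise because the noise product is biased.

We therefore apply the pairing fact to the products themselves, and publish a product only once it has become unbiased. Not all products can be published in this way, since their overall mean is $\rho^2$. The rest stay hidden from the receivers. A pair with a hidden product is positively correlated across the receivers when it is erased for neither. We offset this by a negative correlation when it is erased for both.

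## 3 Oblivious transfer from the output statistics of random binning

*Problem definition:* Alice holds independent uniform strings $K_0,K_1\in\{0,1\}^\ell$, and Bob holds an independent uniform bit $B$. They have private randomness, a discrete memoryless channel $W$ from Alice to Bob, and unlimited noiseless discussion. Both follow the protocol. Let $\mathsf V_A,\mathsf V_B$ be their complete views, including their inputs. As in [6], a rate is achievable if, along protocols with that many string bits per channel use,
$$\Pr\{\hat K\ne K_B\}\to0,\qquad \|p_{B\mathsf V_A}-p_Bp_{\mathsf V_A}\|\to0,\qquad \|p_{K_{1-B}\mathsf V_B}-p^Up_{\mathsf V_B}\|\to0 .$$
Here $\hat K$ is Bob's output. The supremum of achievable rates is $C_{\rm OT}(W)$.

We use one-shot forms of the single-source OSRB theorem [1] and the Slepian–Wolf theorem [13]. In both lemmas all variables are finite-valued, $\eta>0$, and $g$ is an independent, uniformly random map from the alphabet of $V$ to $\{0,1\}^r$. The proofs are in Appendix A.

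**Lemma 1.** *If $\Lambda$ takes at most $S$ values, then*
$$\mathbb E_g\|P_{g(V)Z\Lambda}-p^Up_{Z\Lambda}\|\le\Pr\{\imath(V|Z)<r+\log S+2\eta\}+2^{-\eta}+2^{-\eta/2}.$$

**Lemma 2.** *$V$ can be decoded from $(g,g(V),Z)$ with error probability at most $\Pr\{\imath(V|Z)>r-\eta\}+2^{-\eta}$.*

**Definition 1.** A *two-receiver experiment* of length $n$ starts with an i.i.d. input $\mathbf X$ held by Alice. Bob$_0$ and Bob$_1$ hold conditionally independent outputs $\mathbf Y_0,\mathbf Y_1$ of $W^n$. Alice keeps a record $A$, initially $\mathbf X$, which includes a public transcript $\Pi$, initially empty. There follows a fixed finite sequence of finite-valued steps of three kinds.

- *Announcement.* Alice adds to $A$ a variable drawn from a pmf depending on $A$. She then appends a function of $A$ to $\Pi$.
- *Report by Bob$_b$.* A function $V$ of $(\mathbf Y_b,\Pi)$ is added to $A$, but not to $\Pi$.
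- *Match.* Functions $T_b$ of $(\mathbf Y_b,\Pi)$, $b=0,1$, are specified. They must have the same conditional pmf $p(t|a)$ given $A$. The joint pmf is replaced by
$$p(a)\,p(t|a)\,p(\mathbf y_0|a,T_0=t)\,p(\mathbf y_1|a,T_1=t),$$
and the common value $T$ is appended to $\Pi$.

The last two steps are reports of $\mathbf Y_0$ and $\mathbf Y_1$ in full.

A step may be trivial for some values of $\Pi$, so publicly adaptive schedules of bounded length are allowed. Two properties follow by induction.

- **(P1)** After each step, $\mathbf Y_0$ and $\mathbf Y_1$ are independent given the current record.
- **(P2)** No step changes the joint pmf of $\mathbf Y_b$ and the earlier record.

**Theorem 1.** *For every two-receiver experiment,*
$$C_{\rm OT}(W)\ge\frac1n\min_{b}\Big\{H(\mathbf Y_b|\mathbf Y_{1-b},\Pi)+\sum_{\text{matches}}H(T|A)\Big\}-H(Y|X).\tag{1}$$
*The first entropy is evaluated at the end of the experiment. In each $H(T|A)$, $A$ is the record just before that match.*

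*Proof.*

*Part (1) of the proof: the two protocols.* We use $N$ copies of the experiment and put $\eta=N^{2/3}$. For the $j$th report, let $V_j$ be its value, $A_j$ the preceding record, and $H_j=H(V_j|A_j)$. Set
$$r_j=\lceil NH_j+2\eta\rceil,\qquad r_j'=\max\{0,\lfloor NH_j-3\eta\rfloor\}.$$
Let the $g_j$ be independent random binnings into $\{0,1\}^{r_j}$.

*Protocol A (two receivers).* Run the $N$ copies independently, and let $F_j=g_j(V_j^N)$. For each $i$ with $r'_j<i\le r_j$, define a *hint*. It is the probability that bit $i$ of $F_j$ equals $1$, given $A_j^N$, $g_j$ and the preceding bits, rounded to $\lceil\log^2N\rceil$ binary places. All hints together occupy $o(N)$ bits. Let $\Theta$ consist of the binnings, $\Pi^N$, the $F_j$ and the hints. It is a function of $A^N$ and the binnings.

*Protocol B (one receiver).* Alice draws and announces the binnings, and transmits $\mathbf X^N$. Bob treats his output $\mathbf Y^N$ as that of Bob$_B$. Each step is carried out on all $N$ copies at once.

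- For an announcement, Alice follows the experiment.
- For a match, Bob sends his values of $T_B$.
- For report $j$, Bob sends a string $F_j$ bit by bit. Before each bit beyond position $r'_j$, Alice sends the hint. If the report belongs to Bob$_B$, he sends the true bin index. Otherwise he sends $r'_j$ uniform bits and draws each later bit according to its hint. Alice decodes $V_j^N$ by Lemma 2 and adds it to her record.

Undefined quantities are given arbitrary values. Bob's only private coins are the dummy bits, which appear in $\Theta$.

*Part (2) of the proof: the induced pmfs are close.* Fix $B=b$. We claim that
$$(A^N,\mathbf Y^N,\Theta)\text{ in Protocol B}\quad\text{and}\quad(A^N,\mathbf Y_b^N,\Theta)\text{ in Protocol A}\tag{2}$$
are at total variation distance $o(1)$. The number of steps is fixed. It therefore suffices to compare the transition kernels of each step, averaged under Protocol A.

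Announcements and matches have identical kernels. For a report by Bob$_b$, the kernels differ only on a decoding error. Its probability vanishes by Lemma 2 and Hoeffding's inequality.

Now consider a report by Bob$_{1-b}$. By (P1), Protocol A draws $F_j$ from its conditional pmf given $(A_j^N,g_j)$, independently of $\mathbf Y_b^N$. By Lemma 1, its first $r'_j$ bits are nearly uniform and independent of $(A_j^N,g_j)$. The hints reproduce the remaining bits within distance $(5\eta+2)2^{-\log^2N}$. Finally, in Protocol A, $V_j^N$ equals its decoded value with probability $1-o(1)$. This proves the claim.

*Part (3) of the proof: transferring the strings.* Alice's record now contains sequences $\mathbf Y_0^N,\mathbf Y_1^N$. She announces a fresh random binning $\varphi$ into $\{0,1\}^\ell$, and sends $K_c\oplus\varphi(\mathbf Y_c^N)$ for $c=0,1$.

By (2), Bob recovers $K_B$ using $\varphi(\mathbf Y^N)$. Also by (2), Alice's view has nearly the same pmf for both values of $B$.

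For secrecy, let $B=1-c$. Apply Lemma 1 in Protocol A with $V=\mathbf Y_c^N$ and $Z=(\mathbf Y_{1-c}^N,\Pi^N,(g_j)_j)$. Let $\Lambda$ consist of all hints and the bin indices of Bob$_c$'s reports. The other bin indices are functions of $Z$. Thus $\varphi(\mathbf Y_c^N)$ is an asymptotically perfect one-time pad whenever $\ell/N$ tends to a limit below
$$H(\mathbf Y_c|\mathbf Y_{1-c},\Pi)-\sum_{\text{reports by Bob}_c}H_j .\tag{3}$$
By (2), the same holds in Protocol B.

During the experiment, $H(\mathbf Y_c|A)$ falls from $nH(Y|X)$ to zero. By (P1) and (P2), it falls by $H_j$ at a report by Bob$_c$, by $H(T|A)$ at a match, and not otherwise. Substituting this into (3) gives (1). ∎

**Remark 1.** All errors above decay faster than any power of $N$. Hence the mutual-information security criteria of [3] also hold.

## 4 The binary symmetric channel

**Theorem 2.** *For $0.48\le p\le0.52$, $\ C_{\rm OT}(\mathrm{BSC}(p))=1-h(p)$.*

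The converse is the bound $C_{\rm OT}(W)\le\max_{p_X}I(X;Y)$ of [3]. Indeed, the two privacy conditions make $K_0$ nearly independent of the discussion when $B=0$. So $K_0$ is a secret key, and its rate is at most the Shannon capacity [14].

For achievability we use uniform inputs. By symmetry, and since $p=\frac12$ is trivial, assume $0<\rho=1-2p\le0.04$. Put
$$\gamma=D(\rho),\qquad\Gamma=D(\gamma),\qquad\epsilon=16\rho^2\le0.0256 .$$
Direct substitution gives
$$2\epsilon\le\gamma\le0.08,\qquad 3\gamma^2\le\Gamma^2.\tag{4}$$

### 4.1 Registers and sifting

A *register* is a triple $(x,y_0,y_1)$ of signs held by Alice, Bob$_0$ and Bob$_1$. Its *noise on side $b$* is $u_b=xy_b$. Each channel use gives a register, and registers are multiplied componentwise. Replacing a pair $(R,R')$ by $(RR',R)$ is invertible.

To *open a register in agreement*, match $y_0$ with $y_1$ and let Alice announce $x$. This is allowed when the two noises have equal biases given her record. It makes them public and equal. To *open in opposition*, match $y_0$ with $-y_1$ instead. This is allowed when both biases are zero. It makes the noises public and opposite.

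The following procedure takes a list $\mathcal L$ of *inputs*. Given the transcript so far, their noises are i.i.d. with bias $t\le\epsilon$ on both sides. The procedure declares each input *known* or *hidden*.

> **Sift$(\mathcal L,t,d,\text{mode})$.**
>
> If $d=0$ and the mode is *open*, open every input in agreement and declare it known. If $d=0$ and the mode is *closed*, declare every input hidden and call it a *root*.
>
> If $d\ge1$, let $k=\lfloor\log(\epsilon/t)\rfloor$ in open mode and $k=0$ in closed mode. Put $\mathcal L_0=\mathcal L$, $t_0=t$ and $t_{j+1}=D(t_j)$. Each member of $\mathcal L_j$ stands for $2^j$ inputs that have the same noises as it. For $j=0,\dots,k$:
>
> 1. Divide $\mathcal L_j$ into pairs. An unpaired member becomes a *root*, and its inputs are hidden.
> 2. Run Sift on the products of the pairs, with bias $t_j^2$ and depth $d-1$. Use open mode if $j<k$ and closed mode if $j=k$.
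> 3. Treat each pair according to its product.
>    - **(a)** *Known, with noise $+1$.* Put the first register in $\mathcal L_{j+1}$. It stands for the inputs of both members.
>    - **(b)** *Known, with noise $-1$.* Open the first register in agreement. The inputs of both members are known.
>    - **(c)** *Hidden.* The first register becomes *pending*. Its *guard* is the product, and its *strength* is $\beta=D(t_j)$. The inputs of both members are hidden.

We have $t_j\le2^jt\le\epsilon$. By induction, a closed call declares every input hidden, and a known input has equal public noises on the two sides.

The call in step 2 involves only the products. The pairing fact therefore applies to the first registers, conditionally on the products and on the transcript. In particular, $\mathcal L_{j+1}$ is i.i.d. with bias $t_{j+1}$, and every opening in (b) matches a bit that is uniform given Alice's record.

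### 4.2 Proof of Theorem 2

*Part (1) of the proof: the experiment.* Fix $d\ge1$ and integers $L,M$, and let $n=2LM$.

**Phase 1 (sifting).** Treat each of $M$ groups of $2L$ channel registers separately. Form $L$ pairs, and run Sift in open mode on their products, with bias $\rho^2$ and depth $d$. This outermost call has $k=4$.

We make one change. The step-(b) openings of the outermost call are made *in opposition*; its inner calls are unchanged. A known product of channel registers then has noise $+1$ on one side and $-1$ on the other. We call the first register of that channel pair *split*, and *good* on the side where the product noise is $+1$. If the product is hidden, the first register becomes pending, with the product as guard and with strength $\gamma$.

The channel registers have now been transformed invertibly into $n$ *terminal* registers, each opened, split, pending or a root. Let $\Pi_1$ be the transcript of this phase. The schedule depends only on noises, and Alice has announced only her values of opened registers. With the pairing fact, this gives the following, conditionally on $\Pi_1$.

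- **(F1)** Alice's values of the unopened terminal registers are i.i.d. uniform and independent of all noises.
- **(F2)** List the roots and pending registers in order of creation. Each guard is a product of opened registers and earlier listed ones. On each side, given the earlier noises, a root has a fixed bias at most $\epsilon$. A pending register has bias $\beta$ if its guard has noise $+1$, and bias $0$ otherwise. Inside Sift $\beta\le2\epsilon$, so always $\beta\le\gamma$.
- **(F3)** The noises of split registers are independent of each other and of those in (F2). The bias is $\gamma$ on the good side and $0$ on the other.

Exactly half of the split registers are good on each side. Indeed, the two members of a pair in (b) have opposite noises and stand for equally many inputs. Let $n_S$ and $n_P$ be the numbers of split and pending registers.

**Phase 2 (helpers).** For each $b$, pair up the split registers that are good on side $b$. Bob$_b$ reports the product of his values in each pair, so Alice learns the product noise. The first register of the pair is a *helper* for side $b$. It is *live* if the product noise is $+1$, in which case its bias is $\Gamma$. Otherwise it is *dead*, with bias $0$.

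If either side has fewer than $n_P$ helpers of either kind, Alice announces *abort* and the experiment goes to its final reports. Otherwise, for each side, she announces a uniformly random list of $n_P$ disjoint ordered couples, each containing one live and one dead helper.

**Phase 3 (cancellation).** Process the list in (F2) in order. For each register write $\Delta=u_0u_1=y_0y_1$. For a root, both receivers report their values.

For a pending register $(x,y_0,y_1)$, Alice already knows the noises $(w_0,w_1)$ of its guard. Let $\pi_+$ and $\pi_-$ be the probabilities of $w_0=w_1=+1$ and of $w_0=w_1=-1$, given $\Pi_1$, no abort, and the earlier $\Delta$'s. Put
$$\kappa=-\beta^2\pi_+/\pi_-,\tag{5}$$
with $0/0=0$. Lemma 3 below shows that $|\kappa|\le\Gamma^2$. Then:

1. From the next couple of side $b$, Alice selects the live helper if $w_b=-1$ and the dead helper if $w_b=+1$. She announces its position in the couple. Let $a_b$ be her value of this helper and $e_b$ its noise on side $b$.
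2. She draws a sign $\sigma$ of bias $\kappa/\Gamma^2$ and announces $s=\sigma a_0a_1$.
3. The bits $y_0\,a_0e_0$ and $s\,y_1\,a_1e_1$ are matched. Call the common value $z$.
4. Both receivers report $y_0$ and $y_1$, respectively.

Bob$_b$ holds $a_be_b$, so he can compute his bit in step 3. The match is allowed because, given Alice's record, $u_b$ and $e_b$ are independent and one of them is unbiased. Both matched bits are therefore uniform.

The experiment ends with the full reports.

*Part (2a) of the proof: exact cancellation.* In terms of noises, step 3 draws a uniform sign $\zeta$ and conditions on $u_0e_0=\zeta$ and $u_1e_1=\sigma\zeta$. On a side with a dead helper, $u_b$ keeps the bias $\beta$. On a side with a live helper, its bias becomes $\Gamma$ times the prescribed value of $u_be_b$. Averaging over $\zeta$ and $\sigma$, the pmf of $(u_0,u_1)$ given all earlier noises is
$$\begin{cases}\frac14(1+\kappa u_0u_1),&w_0=w_1=-1,\\[2pt] \frac14\prod_{b}\big(1+\beta\,\mathbb 1\{w_b=+1\}\,u_b\big),&\text{otherwise.}\end{cases}\tag{6}$$
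Thus $\Delta$ has bias $\beta^2$ if both guard noises are $+1$, bias $\kappa$ if both are $-1$, and bias $0$ if they differ. By (5), its bias given the earlier $\Delta$'s is $\pi_+\beta^2+\pi_-\kappa=0$. Hence

$$\text{given }\Pi_1\text{ and no abort, the }\Delta\text{'s of the pending registers are i.i.d. uniform.}\tag{7}$$

It remains to show that $\sigma$ can always be drawn.

**Lemma 3.** *For every pending register and every history of positive probability, $\pi_+\le3\pi_-$. Consequently $|\kappa|\le3\beta^2\le\Gamma^2$.*

*Proof.* We use induction along the list. Let $R$ be the current register. Its guard $G$ is an input of a call $\mathcal C$ of Sift, with bias $t$ and parameter $k$; take $k=0$ if $\mathcal C$ has depth zero. Either $t=\rho^2$ or $t\le\epsilon^2$, and $\beta=D(\sqrt t)$. Hence
$$t\le0.0016,\qquad 2^kt\le\epsilon,\qquad\beta^2\le4t .$$

The registers listed before $R$ are of two kinds. First come the *old* registers, created up to the end of $\mathcal C$. Then come the *siblings* of $R$, whose guards are other inputs of $\mathcal C$ and whose strength is also $\beta$.

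Fix the earlier $\Delta$'s, which also fixes the earlier $\kappa$'s. By (6), the posterior weight of a configuration of old noises is its probability multiplied by
$$\prod_{\text{siblings }i}\tfrac12(1+\lambda_i\Delta_i).$$
Here $\lambda_i\in\{\beta^2,\kappa_i,0\}$ is determined by the guard of sibling $i$.

Since $G$ is hidden, the last register standing for it in $\mathcal C$ is either a root or a member of a pair whose first register is pending. Call this root or pending register $Q$. Consider the involution that negates both noises of $Q$ and leaves the other old registers unchanged. It has three properties.

- It preserves every $\Delta$.
- It changes the guard of no old register. The product of the pair containing $Q$, if there is one, is unchanged, and $\mathcal C$ makes no further use of $Q$.
- It negates both noises of at most $2^{k+1}$ inputs of $\mathcal C$, including $G$, and leaves the other inputs unchanged.

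The factor of $Q$ in the weight changes by a ratio of at most $\big(\frac{1+2\epsilon}{1-2\epsilon}\big)^2$. At most $2^{k+1}$ sibling factors change. Since $-3\beta^2\le\kappa_i\le0$ by induction, each changes by a ratio of at most
$$\frac{1+\beta^2}{1-3\beta^2}\le\exp\Big(4t+\frac{12t}{1-12t}\Big)\le e^{16.25t}.$$
The natural logarithm of the total ratio is therefore at most
$$2\ln\frac{1+2\epsilon}{1-2\epsilon}+32.5\,\epsilon\le0.206+0.832<\ln3 .$$
The involution exchanges the events $w_0=w_1=+1$ and $w_0=w_1=-1$, so $\pi_+\le3\pi_-$. The last assertion follows from (4) and (F2). ∎

*Part (2b) of the proof: there are enough helpers.* Call a terminal register *defective* if it is a root or was opened at depth zero. The next lemma is proved in Appendix B.

**Lemma 4.** *In one group, the expected numbers of pending, split and defective registers are, respectively,*
$$\le0.077L+O(1),\qquad\ge0.932L-O(1),\qquad\le0.7^dL+O(1).$$
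*The $O(1)$ terms depend only on $d$ and $\rho$.*

Each side has $\lfloor n_S/4\rfloor$ helpers. Their kinds are independent, and each kind has probability at least $(1-\gamma^2)/2>0.496$.Fix $L$ large and let $M\to\infty$. The groups are i.i.d., so the law of large numbers applies. With probability tending to one, $n_P\le0.08LM$, and each side has at least $0.11LM$ helpers of each kind. Hence $\Pr\{\text{abort}\}\to0$.

*Part (3) of the proof: evaluating the rate.* Condition on $\Pi_1$ and on no abort. Let $\Pi_2$ consist of the announced couples and positions.

First, $\Pi_2$ is independent of the noises of roots and pending registers. Swapping the kinds within a couple changes neither the prior probability of the kinds nor the likelihood of the announcement. So, given the couples, the live positions are i.i.d. uniform. By (6), the noises in question evolve independently of the couples and of these positions. Each announced position is thus a guard noise masked by a fresh uniform bit. It follows that (7) still holds given $\Pi_2$.

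Next, the evolution of the noises, of the $\sigma$'s and of $\Pi_2$ does not involve the values in (F1). Given $\Pi_2$, we claim that the following bits are mutually independent and uniform:

1. the $\Delta$'s of the pending registers;
2. Bob$_{1-b}$'s values of the roots and pending registers;
3. the pairs $(s,z)$, and the good-side values of the split registers not selected as helpers in Phase 3;
4. the values of all split registers on the side where they are not good.

Item 1 was just established. Item 2 is masked by Alice's values of those registers. Given the noises, the $\sigma$'s and item 2, item 3 is in bijection with Alice's values of the split registers, because $s=\sigma a_0a_1$ and $z=y_0a_0e_0$. Item 4 is masked by unbiased noises that are unused before the final reports.

A selected helper's good-side value is $zy_0$ on side $0$ and $zsy_1$ on side $1$. Therefore $(\mathbf Y_{1-b},\Pi)$ is a function of $(\Pi_1,\Pi_2)$, item 2, the pairs $(s,z)$, and Bob$_{1-b}$'s values in items 3 and 4.

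Adding $\mathbf Y_b$ reveals the $n_P$ bits of item 1, and Bob$_b$'s $n_S-n_P$ values in items 3 and 4. So, given $\Pi_1$ and no abort, the conditional entropy of $\mathbf Y_b$ given $(\mathbf Y_{1-b},\Pi)$ is at least $n_S$.

Every step-(b) opening and every pending register also contributes one uniform matched bit to the sum in (1). In total, each nondefective terminal register contributes one bit. Theorem 1 and Lemma 4 give
$$C_{\rm OT}\ge1-\frac{0.7^dL+O(1)}{2L}-\Pr\{\text{abort}\}-h(p).$$
Letting $M\to\infty$, then $L\to\infty$, and then $d\to\infty$ completes the proof. ∎

### 4.3 Sources, mixtures and erasures

**Remark 2.** The inputs are i.i.d. uniform and do not depend on the discussion. Theorem 2 therefore also gives the OT capacity of the doubly symmetric binary source on the same interval.

**Corollary 1.** *Suppose each channel use is $\mathrm{BSC}(p_i)$ with probability $q_i$, where the index $i$ ranges over a finite set, is independent of the input, and is observed by Bob. If every $p_i\in[0.48,0.52]$, then*
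$$C_{\rm OT}=\sum_iq_i\big(1-h(p_i)\big).$$
*In particular, $\mathrm{BSC}(p)$ with $p$ in this interval, followed by erasure with any probability $q$, has OT capacity $(1-q)(1-h(p))$.*

*Proof.* The expression is the Shannon capacity, which gives the converse. For achievability, Bob announces the indices. The parties apply Theorem 2 to each class of positions, with the same choice bit, and concatenate the strings. An erasure corresponds to $p_i=\frac12$. ∎

The last formula was proved in [3] for $q\ge\frac12$. On our interval, Corollary 1 removes that condition.

## Appendix A: Proofs of Lemmas 1 and 2

We have $\imath(V|Z\Lambda)\ge\imath(V|Z)-\imath(\Lambda|Z)$ and $\Pr\{\imath(\Lambda|Z)>\log S+\eta\}\le2^{-\eta}$. So the event $\imath(V|Z\Lambda)<r+\eta$ has probability at most the sum of the first two terms in Lemma 1. Deleting its mass changes the distance by at most that probability.

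Fix $(z,\lambda)$. Let $\tilde p(v)\le2^{-r-\eta}$ be the remaining conditional masses, with sum $m\le1$. Independence of the bin assignments gives
$$\mathbb E_g\sum_f\Big(\sum_{v:g(v)=f}\tilde p(v)-m2^{-r}\Big)^2\le\sum_v\tilde p(v)^2\le2^{-r-\eta}.$$
By the Cauchy–Schwarz and Jensen inequalities, the expected $\ell_1$ deviation is at most $2^{-\eta/2}$. This proves Lemma 1.

For Lemma 2, the decoder looks for a unique $v$ in the given bin with $\imath(v|Z)\le r-\eta$. At most $2^{r-\eta}$ values satisfy this inequality. Each incorrect one falls in the bin with probability $2^{-r}$, and the union bound gives the result. ∎

## Appendix B: Proof of Lemma 4

Consider a call of depth at least one with $m$ inputs. By (P2), a product at stage $j$ has noise $+1$ on side $0$ with probability $(1+t_j^2)/2$. Hence
$$\mathbb E|\mathcal L_{j+1}|\le\tfrac14(1+t_j^2)\,\mathbb E|\mathcal L_j|.$$
Since $\sum_{j<k}t_j^2\le\epsilon^2/3$, it follows that
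$$\mathbb E|\mathcal L_j|\le1.001\cdot4^{-j}m,\qquad 0\le j\le k.\tag{8}$$

*Defective registers.* By (8), the calls made in step 2 have expected total input length at most $\frac12\cdot\frac43\cdot1.001\,m<0.7m$. Thus at most $0.7^dL$ registers reach depth zero, in expectation. Every other defective register is an unpaired member of a list. The number of lists is bounded in terms of $d$ and $\rho$.

*Hidden inputs.* We show by induction on the depth that an open call has at most $(3t/\epsilon)m+O(1)$ hidden inputs, in expectation. At depth zero it has none.

At positive depth, let $U_j$ be the number of hidden products at stage $j<k$. By induction, (8) and $t_j\le2^jt$,
$$\mathbb E[2U_j]\le1.001\,(3t^2/\epsilon)\,m+O(1).$$
The number of hidden inputs is $2^k|\mathcal L_k|+\sum_{j<k}2^{j+1}U_j+O(1)$. Since $2^kt\le\epsilon$, its expectation is at most
$$1.001\,(2^{-k}+3t)\,m+O(1).\tag{9}$$
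The induction closes because $2^{-k}<2t/\epsilon$ and $1.001(2+3\epsilon)<3$.

The outermost call has $k=4$ and $t\le0.0016$, so (9) is at most $0.0674L+O(1)$. Each channel pair with a hidden product gives a pending register, and every other channel pair gives a split one. This proves the bound on split registers.

*Pending registers inside Sift.* Any call creates at most as many roots and pending registers as it has hidden inputs. To see this by induction, note that the pairs with hidden products at stage $j$ create $U_j$ pending registers, and at most $U_j$ further roots and pending registers in the inner call. They account for $2^{j+1}U_j$ hidden inputs. An unpaired member creates one root and accounts for $2^j$ hidden inputs.

The outermost call therefore creates at most $|\mathcal L_4|+\sum_{j<4}2U_j+O(1)$ pending registers. The expectation of this quantity is at most
$$1.001\,(4^{-4}+3t)\,L+O(1)\le0.0088L+O(1).$$
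Adding $0.0674L$ gives the stated bound. ∎

## References

[1] M. H. Yassaee, M. R. Aref and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, vol. 60, no. 11, 2014; arXiv:1203.0730.

[2] A. C. A. Nascimento and A. Winter, "On the oblivious-transfer capacity of noisy resources," *IEEE Trans. Inf. Theory*, vol. 54, no. 6, 2008.

[3] R. Ahlswede and I. Csiszár, "On oblivious transfer capacity," in *Information Theory, Combinatorics, and Search Theory*, Springer, 2013; preliminary version in *Proc. ISIT*, 2007.

[4] K. S. Rao and V. M. Prabhakaran, "A new upperbound for the oblivious transfer capacity of discrete memoryless channels," *Proc. ITW*, 2014; arXiv:1405.2049.

[5] S. Suda, S. Watanabe and H. Yamaguchi, "An improved lower bound on oblivious transfer capacity via interactive erasure emulation," *Proc. ISIT*, 2024; arXiv:2401.14965.

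[6] S. Suda and S. Watanabe, "An improved lower bound on oblivious transfer capacity using polarization and interaction," arXiv:2501.11883, 2025.

[7] "A new lower bound on oblivious transfer capacity via reverse reconciliation," arXiv:2612.46743.

[8] G. Mergen, "Oblivious transfer capacity of the binary symmetric channel: Low-noise and tension bounds," preprint, 2026.

[9] C. Crépeau and J. Kilian, "Achieving oblivious transfer using weakened security assumptions," *Proc. FOCS*, 1988.

[10] J. Kilian, "Founding cryptography on oblivious transfer," *Proc. STOC*, 1988.

[11] J. von Neumann, "Various techniques used in connection with random digits," *NBS Applied Mathematics Series*, vol. 12, 1951.

[12] Y. Peres, "Iterating von Neumann's procedure for extracting random bits," *Ann. Statist.*, vol. 20, no. 1, 1992.

[13] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, no. 4, 1973.

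[14] R. Ahlswede and I. Csiszár, "Common randomness in information theory and cryptography, Part I: Secret sharing," *IEEE Trans. Inf. Theory*, vol. 39, no. 4, 1993.

[15] U. M. Maurer, "Secret key agreement by public discussion from common information," *IEEE Trans. Inf. Theory*, vol. 39, no. 3, 1993.
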